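\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyl}[1]{\langle #1\rangle}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
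\newcommand{\dimP}{\dim_{\mathrm{P}}}
\newcommand{\exend}{\hfill $\Diamond$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smooth $g$-measures with arbitrary zeros]{The multifractal formalism for smooth $g$-measures with arbitrary zeros and for substitution spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension spectrum of the Thue--Morse measure and the Birkhoff spectrum of its singular potential are known to be Legendre transforms of a pressure function. We prove this for every ergodic $g$-measure of the map $x\mapsto qx$ on a torus of any dimension, assuming only that $g$ is $C^\infty$. The zero set of $g$ is arbitrary, and no real exponent is excluded. The formula for the dimension spectrum extends to a matrix setting that contains the ergodic measures which generate the spectrum of a primitive constant-length substitution. The order of smoothness is optimal: for each finite $k$, the formula fails for some $g$-function of class $C^k$.
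\end{abstract}

\maketitle

\section{Introduction}

The Thue--Morse measure
\[
  \nu \,=\, \prod_{\ell\ge 0}\bigl(1-\cos(2\pi 2^{\ell}x)\bigr)
\]
is the $g$-measure of the doubling map for $g(x)=\sin^2(\pi x)$. As $g$ has a zero, the potential $\log g$ is unbounded, and the multifractal theory for Gibbs measures \cite{PW} or for positive $g$-functions \cite{Oli} does not apply. Baake, Gohlke, Kesseb\"ohmer and Schindler \cite[Thm.~1.1]{BGKS} proved that the Birkhoff spectrum of this potential and the dimension spectrum of $\nu$ are nevertheless both given by the Legendre transform of the pressure. Our aim is to show that this is a consequence of smoothness and ergodicity alone.

Fix integers $q\ge2$ and $d\ge1$, and let $Tx=qx$ on $\TT^d$, which we represent by $[0,1)^d$. The inverse branches of $T$ are $S_a(y)=(y+a)/q$ with $a\in\Sigma=\{0,\dots,q-1\}^d$. For a word $w\in\Sigma^n$, put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$ and $\cyl{w}=S_w([0,1)^d)$. A \emph{$g$-function} is a map $g\colon\TT^d\to[0,1]$ with $\sum_a g\circ S_a=1$, and a \emph{$g$-measure} is a probability measure with $\mu(S_aB)=\int_B g\circ S_a\dd\mu$ for all $a\in\Sigma$ and all Borel sets $B\subseteq[0,1)^d$; see \cite{Keane}. Such a measure is $T$-invariant.

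We allow for a matrix version of this relation. A $T$-invariant probability measure $\mu$ is \emph{of smooth type} if there are a column vector $h=(h_1,\dots,h_r)$ of bounded measurable functions with $h_1=1$ and $C^\infty$ maps $A_a\colon[0,1]^d\to\mathbb{C}^{r\times r}$ such that
\begin{equation}\label{eq:type}
  \int_{S_aB}h\dd\mu\,=\int_B A_a h\dd\mu
  \qquad\text{for all $a\in\Sigma$ and all Borel sets $B\subseteq[0,1)^d$.}
\end{equation}
The matrices are not required to be positive or invertible. The case $r=1$ covers all $g$-measures with $g\in C^\infty(\TT^d)$. Larger values of $r$ occur in the spectral theory of substitutions; see Section~\ref{sec:examples}.

As in \cite{BGKS}, we use both the Euclidean metric and the shift metric on $q$-adic expansions, and all our results hold for either choice. For real $\alpha\le\beta$, let
\[
  \cF(\alpha,\beta)=\Bigl\{x\in\supp\mu:\
  \liminf_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log \rho}=\alpha,\ \
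  \limsup_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log \rho}=\beta\Bigr\},
\]
so that $\cF(\alpha):=\cF(\alpha,\alpha)$ is the set of points with local dimension $\alpha$. We write $\dimH$ and $\dimP$ for Hausdorff and packing dimension, with the value $-\infty$ for the empty set. The \emph{pressure function}, or $L^q$-spectrum, and its Legendre transform are
\[
  p(t)=\lim_{n\to\infty}\frac1n\log_q Z_n(t),\qquad
  Z_n(t)=\sum_{\substack{w\in\Sigma^n\\ \mu(\cyl{w})>0}}\mu(\cyl{w})^t,\qquad
  f(\alpha)=\inf_{t\in\RR}\bigl(p(t)+t\alpha\bigr).
\]

\begin{theorem}\label{thm:main}
Let $\mu$ be ergodic and of smooth type. Then, the limit $p(t)\in\RR\cup\{\infty\}$ exists for all $t\in\RR$, and
\begin{equation}\label{eq:main}
  \dimH\cF(\alpha)\,=\,\dimP\cF(\alpha)\,=\,f(\alpha)\qquad\text{for all }\alpha\in\RR .
\end{equation}
More generally, $\dimH\cF(\alpha,\beta)=\min\{f(\alpha),f(\beta)\}$ for all real $\alpha\le\beta$, and the packing dimension of this set is $\max_{[\alpha,\beta]}f$ whenever it is non-empty.

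Moreover, $p$ is continuously differentiable on $(0,\infty)$, and $Z_n(t)\,q^{-np(t)}$ is bounded away from $0$ and $\infty$, uniformly in $n$ and locally uniformly in $t>0$.
\end{theorem}

For a $g$-measure $\mu$, put $\psi=\log_q g$ and $\psi_n=\sum_{j<n}\psi\circ T^j$, and consider the level sets
\[
  \cB(\alpha)=\bigl\{x\in\supp\mu:\ \psi_n(x)/n\to-\alpha\bigr\}.
\]
Let $H(\rho)$ denote the entropy of an invariant measure $\rho$, with logarithms to base $q$.

\begin{theorem}\label{thm:birk}
Let $g\in C^\infty(\TT^d)$ be any $g$-function and $\mu$ an ergodic $g$-measure. Then,
\[
  \dimH\cB(\alpha)\,=\,\dimP\cB(\alpha)\,=\,f(\alpha)\qquad\text{for all }\alpha\in\RR .
\]
For all $t\ne0$, one has $p(t)=\sup_\rho\bigl(H(\rho)+t\int\psi\dd\rho\bigr)$, where $\rho$ runs through the invariant probability measures on $\supp\mu$ with $\psi\in L^1(\rho)$. It suffices to use those $\rho$ whose support contains no zero of $g$.
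\end{theorem}

For positive $g$, continuity is enough for the multifractal formalism \cite{Oli}. Once zeros are admitted, no finite number of derivatives is.

\begin{theorem}\label{thm:sharp}
Let $q=2$ and $d=1$. For each $k\in\NN$, there are a $g$-function $g\in C^k(\TT)$ and an ergodic $g$-measure such that $\cF(2k+4)\ne\varnothing$, while
\[
  \cF(\alpha)=\varnothing\quad\text{and}\quad f(\alpha)>0\qquad\text{for all }\alpha\in(k+2,\,2k+4).
\]
Here, $p$ is understood as an upper limit.
\end{theorem}

Ergodicity cannot be dropped either. Without it, the spectrum is a maximum of finitely many concave functions, provided that the coordinate subtori are null sets; see Proposition~\ref{prop:nonerg} and Remark~\ref{rem:nonerg}.

For $g(x)=\sin^2(\pi x)$, Theorems~\ref{thm:main} and \ref{thm:birk} reduce, after an affine change of variables, to the two identities of \cite[Thm.~1.1]{BGKS}. The strongest extensions of these identities that we know of concern the family $g(x)=\sin^2(\pi(x-c))$. Fan, Schmeling and Shen \cite{FSS} determined its Birkhoff spectra, and Gohlke, Kesseb\"ohmer and Schindler \cite{GKS} its dimension spectra and $L^q$-spectra, in both cases with one endpoint of the spectrum left out. Gohlke, Lamprinakis and Schmeling studied the dependence on $c$ \cite{GLS2} and, for $c=0$, the points of infinite local dimension \cite{GLS1}. All these works treat a single quadratic zero on the circle. Here, $g$ may vanish to infinite order, on a Cantor set, on an open set, or along a curve, as it does for the squiral tiling \cite{BG}. For general substitutions, Bufetov and Solomyak \cite{BS} relate lower local dimensions of spectral measures to Lyapunov exponents, but we are not aware of an earlier multifractal formalism. We do not treat infinite exponents or non-invariant spectral measures, nor the analyticity of $p$.

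The difficulty is that $\mu(\cyl{vw})$ need not be comparable with $\mu(\cyl{v})\mu(\cyl{w})$. The approach of \cite{BGKS} is to exhaust the system by subshifts that avoid the singularity. Our argument never refers to the zero set. We let each inverse branch act as a compact operator on a Banach space of densities. Compactness then shows that the distortion created by a word of mass $q^{-N}$ can be removed by appending about $\delta N$ letters, where $\delta>0$ is as small as we like.

Several ingredients are borrowed. The function algebra is of the kind introduced by Dales and Davie \cite{DD}, on which contractions induce compact endomorphisms \cite{FK}. J\'ez\'equel \cite{Jez} showed that the transfer operator of any $C^\infty$ expanding circle map is compact on a suitable space. Operator methods for weights with zeros go back to Conze and Raugi \cite{CR}. Moran sets built from words joined by short bridges were used for irreducible families of constant matrices by Feng \cite{Feng}, after work of Feng and Lau \cite{FL} that includes differentiability for non-negative matrices. The formulas for $\cF(\alpha,\beta)$ are modelled on those for self-similar measures; compare \cite{OW}.

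\smallskip
After fixing notation and discussing examples in Section~\ref{sec:prelim}, we set up the operators in Section~\ref{sec:compact} and use them to concatenate words in Section~\ref{sec:glue}. The dimension formulas of Theorem~\ref{thm:main} follow in Section~\ref{sec:proof}, and its last part in Section~\ref{sec:pressure}. Sections~\ref{sec:birk} and \ref{sec:sharp} contain the proofs of Theorems~\ref{thm:birk} and \ref{thm:sharp}.

\section{Preliminaries and examples}\label{sec:prelim}

\subsection{Coding and metrics}
Put $Q=q^d$. Let $\XX=\Sigma^\NN$ carry the shift $\sigma$ and the metric $\varrho(x,y)=q^{-k}$, where $k$ is the length of the longest common prefix of $x$ and $y$. The prefix of $x$ of length $n$ is denoted by $x^{[n]}$. The map $\pi(x)=\sum_j x_jq^{-j}$ from $\XX$ to $[0,1]^d$, or to $\TT^d$, is Lipschitz. We transport $\mu$ to $\XX$ by coding each point through the half-open cubes that contain it. Thus, $\cyl{w}$ denotes both a cube and a cylinder, and these have the same mass. We write
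\[
  m(w)=\mu(\cyl{w})\qquad\text{and}\qquad I(w)=-\log_q m(w)\in[0,\infty].
\]
By invariance, $m(uvu')\le m(v)$ for all words $u,v,u'$. The support $\YY$ of $\mu$ in $\XX$ is a subshift, and $\pi(\YY)$ is the support in $\TT^d$. In the shift metric, the lower and upper local dimensions at $x\in\YY$ are the lower and upper limits of $I(x^{[n]})/n$.

In Sections~\ref{sec:compact}--\ref{sec:birk}, $\mu$ is of smooth type and satisfies
\begin{equation}\label{eq:interior}
  \mu\bigl((0,1)^d\bigr)=1 .
\end{equation}
For ergodic $\mu$, this is no restriction. Indeed, each subtorus on which one coordinate vanishes is mapped into itself, so it has mass $0$ or $1$. If it has mass $1$, we delete this coordinate, which preserves \eqref{eq:type} and all quantities in our theorems. If no coordinate remains, then $\mu=\delta_0$ and all claims are trivial. For $g$-measures, we shall only use that $0\le g\le1$ and that \eqref{eq:type} holds with $r=1$ and $A_a=g\circ S_a$, and this is preserved as well.

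\subsection{Branch operators and substitutions}\label{sec:examples}
For any invariant $\mu$, we have $\mu(S_aB)\le\mu(B)$. Hence,
\[
  \int_B L_w\phi\dd\mu\,=\int_{S_wB}\phi\dd\mu
\]
defines positive operators $L_w$ on $L^1(\mu)$. They satisfy
\[
  L_{vw}=L_wL_v,\qquad L_a(F\phi)=(F\circ S_a)L_a\phi,\qquad \|L_w\phi\|_1=\int_{\cyl{w}}|\phi|\dd\mu
\]
for bounded measurable $F$. In particular, $\|L_w1\|_1=m(w)$, and \eqref{eq:type} reads $L_ah=A_ah$. The transfer operator $\cL=\sum_aL_a$ is the adjoint of $\phi\mapsto\phi\circ T$, and is a contraction on both $L^1(\mu)$ and $L^\infty(\mu)$.

A sequence $(\eta(k))_{k\in\ZZ^d}$ is \emph{$q$-regular} if the sequences $k\mapsto\eta(q^nk+j)$, with $n\ge0$ and $j\in\{0,\dots,q^n-1\}^d$, span a finite-dimensional space; compare \cite{AS}.

\begin{lemma}\label{lem:regular}
An invariant probability measure whose Fourier coefficients form a $q$-regular sequence is of smooth type.
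\end{lemma}

\begin{proof}
Let $e_k(x)=\exp(2\pi\mathrm{i}\,k\cdot x)$. Since $\widehat\mu(q^nk+j)=\int e_{-k}\,\cL^ne_{-j}\dd\mu$, the functions $\cL^ne_{-j}$, with $n$ and $j$ as above, span a finite-dimensional subspace $E$ of $L^\infty(\mu)$ that contains $1$. For $b\in\Sigma$, we have $\cL(e_{-b}\,\cL^ne_{-j})=\cL^{n+1}e_{-q^nb-j}$, so $E$ is invariant under $\phi\mapsto\cL(e_{-b}\phi)$. The orthogonality of the characters of $(\ZZ/q\ZZ)^d$ gives
\[
  L_a\phi\,=\,\frac1Q\sum_{b\in\Sigma}(e_b\circ S_a)\,\cL(e_{-b}\phi).
\]
Therefore, any basis $h$ of $E$ with $h_1=1$ satisfies \eqref{eq:type}.
\end{proof}

Consider a primitive aperiodic substitution on $\ZZ^d$ that replaces each letter by a cubic block of side $q$, where we pass to a power of the substitution if necessary. By a theorem of Queff\'elec \cite{Q}, in the general form due to Bartlett \cite{Bar}, its maximal spectral type is the convolution of $\lambda_1+\dots+\lambda_s$ with a discrete measure on the $q$-adic rationals. Here, the $\lambda_j$ are ergodic $T$-invariant probability measures, each of which is a linear combination of the correlation measures of pairs of letters.

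The Fourier recursion in \cite{Bar}, applied to the $n$th power of the substitution, expresses the coefficients of the correlation measures at $q^nk+j$ as linear combinations of their coefficients at the points $k+c$ with $c\in\{0,1\}^d$, with weights that do not depend on $k$. These coefficients are thus $q$-regular, which gives the following.

\begin{coro}
Theorem~\textnormal{\ref{thm:main}} applies to each of the measures $\lambda_j$. \qed
\end{coro}

\section{Compactness of the branch operators}\label{sec:compact}

Ergodicity is not assumed until Remark~\ref{rem:nonerg} has been passed. The next lemma is the only place where we need infinitely many derivatives.

\begin{lemma}\label{lem:space}
There is a Banach space $(\cV,\|\cdot\|)$ of functions in $L^\infty(\mu)$ that is dense in $L^1(\mu)$, satisfies $\|\phi\|_\infty\le\|\phi\|$ and $\|1\|=1$, and on which every $L_a$ acts as a compact operator.
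\end{lemma}

\begin{proof}
Given $1=\eps_1\ge\eps_2\ge\dots>0$, put $\omega_0=1$ and $\omega_k=\eps_1\cdots\eps_k$. Let $\cA$ be the Banach space of all $F\in C^\infty([0,1]^d)$ with
\[
  \|F\|_{\cA}\,=\sum_{\gamma\in\NN_0^d}\frac{\omega_{|\gamma|}}{\gamma!}\max_{[0,1]^d}|\partial^\gamma F|\,<\,\infty .
\]
It contains all polynomials. Since $\omega_{j+k}\le\omega_j\omega_k$, the norm is submultiplicative by the Leibniz rule. We let $\eps_k$ decrease so fast that all entries of the matrices $A_a$ belong to $\cA$.

The map $F\mapsto F\circ S_a$ is compact on $\cA$. Indeed, by the Arzel\`a--Ascoli theorem, a bounded sequence in $\cA$ has a subsequence along which every derivative converges uniformly. The terms with $|\gamma|\ge k$ contribute at most $q^{-k}\|F\|_\cA$ to $\|F\circ S_a\|_\cA$, so the image of this subsequence is a Cauchy sequence.

After rescaling $h_2,\dots,h_r$, we may assume $|h_i|\le1$. Let $\cV$ be the image of the bounded map
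\[
  \cA^r\longrightarrow L^\infty(\mu),\qquad F=(F_1,\dots,F_r)\longmapsto Fh=\textstyle\sum_iF_ih_i,
\]
with the quotient norm $\|\phi\|=\inf\bigl\{\sum_i\|F_i\|_\cA:\ \phi=Fh\ \ \mu\text{-a.e.}\bigr\}$. We have $L_a(Fh)=(F\circ S_a)A_ah$, and $F\mapsto(F\circ S_a)A_a$ is compact on $\cA^r$. Hence, $L_a$ is compact on $\cV$. The remaining claims are immediate.
\end{proof}

Because we have passed to the quotient, $\|\cdot\|_1$ is a norm on $\cV$, however thin the support of $\mu$ may be. This makes the classical compactness argument of Ehrling's lemma available. Below, $\|L_w\|$ is the operator norm on $\cV$. Note that $m(w)\le\|L_w\|$.

\begin{lemma}\label{lem:LY}
For each $\eps\in(0,\frac12]$, there is a constant $C_\eps$ such that
\begin{equation}\label{eq:LY}
  \|L_a\phi\|\,\le\,\eps\|\phi\|+C_\eps\|L_a\phi\|_1\qquad\text{for all $a\in\Sigma$ and $\phi\in\cV$.}
\end{equation}
With $K_\eps=1+2C_\eps$, all words $v$ and $u$ satisfy
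\begin{equation}\label{eq:gap}
  \|L_{vu}\|\,\le\,K_\eps\bigl(m(v)+\eps^{|u|}\bigr).
\end{equation}
In particular, $M:=\sup_w\|L_w\|$ is finite.
\end{lemma}

\begin{proof}
If \eqref{eq:LY} fails, there are a letter $a$ and unit vectors $\phi_n$ with $\|L_a\phi_n\|>\eps+n\|L_a\phi_n\|_1$. By compactness, $(L_a\phi_n)$ has a limit point $\chi\in\cV$. It satisfies $\|\chi\|\ge\eps$ and $\|\chi\|_1=0$, which is impossible.

Now, let $w=vu$ have length $n$, and let $\|\phi\|=1$. Since $\|L_{w^{[j]}}\phi\|_1\le m(w^{[j]})$, an iteration of \eqref{eq:LY} gives
\[
  \|L_w\phi\|\,\le\,\eps^n+C_\eps\sum_{j=1}^n\eps^{n-j}m(w^{[j]}).
\]
Bounding $m(w^{[j]})$ by $m(v)$ for $j\ge|v|$, and by $1$ otherwise, yields \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:erg}
The averages $\Pi_J=\frac1J\sum_{j=1}^J\cL^j$ converge, in the operator norm of $\cV$, to the conditional expectation $\Pi$ with respect to the $T$-invariant sets. Modulo $\mu$, the latter form a finite algebra, whose atoms $X_1,\dots,X_\kappa$ satisfy $\one_{X_i}\in\cV$.
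\end{lemma}

\begin{proof}
Summing \eqref{eq:LY} over $a$, with $\eps=1/(2Q)$, gives $\|\cL\phi\|\le\frac12\|\phi\|+C_\eps\|\phi\|_1$. Thus, the powers of $\cL$ are uniformly bounded on $\cV$. Write $\Pi_J=\cL\,\Pi'_J=\Pi'_J\cL$ with $\Pi'_J=\frac1J\sum_{j=0}^{J-1}\cL^j$, and note that $\|\Pi_J-\Pi_J'\|\to0$.

For $\phi\in\cV$, the sequence $(\Pi_J\phi)$ is relatively compact in $\cV$, and it converges to $\Pi\phi$ in $L^2(\mu)$ by the mean ergodic theorem. Hence, $\Pi_J$ and $\Pi'_J$ converge strongly to $\Pi$ on $\cV$. As $\cL$ is compact, $\Pi_J=\Pi'_J\cL$ converges in norm. So, $\Pi$ is a compact projection on $\cV$ and has finite rank. By density, $\Pi L^1(\mu)=\Pi\cV$ is a finite-dimensional subspace of $\cV$, which proves the second claim.
\end{proof}

Put $m_i(w)=\mu(\cyl{w}\cap X_i)$. Our substitute for bounded distortion is membership in a cone
\[
  \cC^i_K=\bigl\{\phi\in\cV:\ \phi\ge0,\ \ \phi=0\text{ outside }X_i,\ \ 0<\|\phi\|\le K\|\phi\|_1\bigr\}.
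\]
These cones increase with $K$. The first two conditions are preserved by each $L_a$, because $\cL\one_{X_i}=\one_{X_i}$. If $\mu$ is ergodic, then $\kappa=1$ and $m_1=m$, and we omit the index $i$.

\begin{coro}\label{coro:bridge}
For each $K$, there is an integer $J=J(K)$ with the following property. For every $\phi\in\cC^i_K$ and every word $v$, there is a word $u$ with $1\le|u|\le J$ and
\[
  \|L_{uv}\phi\|_1\,\ge\,\tfrac12\,Q^{-|u|}\,m_i(v)\,\|\phi\|_1 .
\]
\end{coro}

\begin{proof}
Choose $J$ with $\|\Pi_J-\Pi\|\le1/(2K)$. On $X_i$, we have $\Pi\phi=\|\phi\|_1/\mu(X_i)$, and thus $\Pi_J\phi\ge\frac12\|\phi\|_1$. Integrating over $\cyl{v}$, we find some $1\le j\le J$ with
\[
  \sum_{u\in\Sigma^j}\|L_{uv}\phi\|_1\,=\int_{\cyl{v}}\cL^j\phi\dd\mu\,\ge\,\tfrac12\,m_i(v)\,\|\phi\|_1 .
\]
The largest term of this sum provides $u$.
\end{proof}

\section{Concatenation of words}\label{sec:glue}

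Fix $i\in\{1,\dots,\kappa\}$ throughout this section. The following estimate takes the place of the Gibbs property. It lets us insert an arbitrary word and return to the same cone afterwards.

\begin{prop}\label{prop:glue}
Let $0<\delta\le1$. For every sufficiently large $K$, there is a constant $C$ with the following property. Let $\phi\in\cC^i_K$, let $v$ be a word with $m_i(v)>0$, and let $\ell\ge C-\delta\log_qm_i(v)$ be an integer. Then, there is a word $w=uvu'$ with $1\le|u|\le J(K)$ and $|u|+|u'|=\ell$ such that
\[
  L_w\phi\in\cC^i_K,\qquad
  \|L_w\phi\|_1\ge\tfrac12\,Q^{-\ell}\,m_i(v)\,\|\phi\|_1,\qquad
  \|L_w\|\le C\,m(v).
\]
\end{prop}

\begin{proof}
Put $\theta=q^{-1/\delta}\le\frac12$ and $\eps=\theta/Q$. Let $K\ge K_\eps$ and $J=J(K)$. Choose $C\ge\max\{J,2MK_\eps\}$ so large that $2MKQ^J\theta^{C-J}\le1$. For non-zero $\chi\in\cV$, write $R(\chi)=\|\chi\|/\|\chi\|_1$. The word $u$ from Corollary~\ref{coro:bridge} satisfies
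\[
  R(L_{uv}\phi)\,\le\,2MKQ^J/m_i(v).
\]
We construct $u'$ letter by letter. Given the current density $\chi$, choose $a\in\Sigma$ with $\|L_a\chi\|_1\ge\|\chi\|_1/Q$. This ensures the claimed bound on $\|L_w\phi\|_1$. By \eqref{eq:LY}, it also gives
\[
  R(L_a\chi)\,\le\,\theta R(\chi)+C_\eps .
\]
The number of steps is $|u'|\ge\ell-J$, so that $\theta^{|u'|}\le\theta^{C-J}m_i(v)$. Therefore,
\[
  R(L_w\phi)\,\le\,2MKQ^J\theta^{C-J}+2C_\eps\,\le\,K_\eps\,\le\,K .
\]
Finally, $\eps^{|u'|}\le m(v)$, and \eqref{eq:gap} gives $\|L_w\|\le\|L_{vu'}\|\,\|L_u\|\le2MK_\eps\,m(v)$.
\end{proof}

We next count words of a given mass. For $\alpha\in\RR$ and $\eta>0$, let
\begin{align*}
  W_n(\alpha,\eta)&=\bigl\{w\in\Sigma^n:\ q^{-n(\alpha+\eta)}\le m(w)\le q^{-n(\alpha-\eta)}\bigr\},\\
  W^i_n(\alpha,\eta)&=\bigl\{w\in W_n(\alpha,\eta):\ m_i(w)\ge q^{-n(\alpha+\eta)}\bigr\}.
\end{align*}
The \emph{coarse spectrum} is
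\[
  D(\alpha)=\lim_{\eta\to0}\,\limsup_{n\to\infty}\frac1n\log_q\card W_n(\alpha,\eta),
\]
and $D_i$ is defined in the same way from $W^i_n$. These functions are upper semi-continuous, take values in $[0,d]\cup\{-\infty\}$, and equal $-\infty$ for $\alpha<0$. Since $m=\sum_im_i$, we have $D=\max_iD_i$.

By \eqref{eq:interior}, we can fix a word $z$ with $m_i(z)>0$ such that the closure of the cube $\cyl{z}$ lies in $(0,1)^d$. It will keep our points away from the boundaries of the cubes.

Let $\alpha,s\ge0$. We say that $(\alpha,s)$ \emph{has $(\eta,K,n)$-blocks} if, for every $\phi\in\cC^i_K$, there are at least $q^{n(s-\eta)}$ words $w\in\Sigma^n$ that contain $z$ and satisfy
\begin{equation}\label{eq:block}
  L_w\phi\in\cC^i_K,\qquad
  \|L_w\phi\|_1\ge q^{-n(\alpha+\eta)}\|\phi\|_1,\qquad
  \|L_w\|\le q^{-n(\alpha-\eta)} .
\end{equation}
Such words are called \emph{blocks for $\phi$}, and there is at least one of them. A block $w$ for $\phi$ can be followed by any block for $L_w\phi$. Hence, the property passes from $n$ to all multiples of $n$. We call $(\alpha,s)$ \emph{attainable} if, for every $\eta>0$ and all sufficiently large $K$, it has $(\eta,K,n)$-blocks for some $n\in\NN$.

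\begin{lemma}\label{lem:attain}
If $D_i(\alpha)\ge0$, the pair $(\alpha,D_i(\alpha))$ is attainable. The midpoint of two attainable pairs is attainable.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1]$, and take $K$ and $C$ as in Proposition~\ref{prop:glue}. There are arbitrarily large $k$ with $\card W^i_k(\alpha,\delta)\ge q^{k(D_i(\alpha)-\delta)}$. Given $\phi\in\cC^i_K$ and $v\in W^i_k(\alpha,\delta)$, apply the proposition with $\ell=\lceil C+\delta(\alpha+\delta)k\rceil$. Apply it once more to the resulting density and the word $z$, now with the smallest admissible length. Together, this produces a word $w$ that contains $z$ and has length
\[
  n=\bigl(1+\delta(\alpha+\delta)\bigr)k+O(1),
\]
where $n$ does not depend on $v$ or $\phi$. We have $L_w\phi\in\cC^i_K$ and, with a constant $c>0$ that does not depend on $k$, $v$ or $\phi$,
\[
  \|L_w\phi\|_1\ge c\,q^{-d\ell-(\alpha+\delta)k}\|\phi\|_1,\qquad\|L_w\|\le C^2q^{-(\alpha-\delta)k}.
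\]
As $v$ starts at one of $J(K)$ possible positions in $w$, the map $v\mapsto w$ is at most $J(K)$-to-one. Given $\eta$, we obtain $(\eta,K,n)$-blocks by taking first $\delta$ small, then any sufficiently large $K$, and finally $k$ large.

For the second claim, take $(\eta,K,n)$-blocks for both pairs, with a common $K$ and a common $n$. Concatenating one block of each kind gives $(\eta,2n)$-blocks for the midpoint with the same $K$.
\end{proof}

\begin{prop}\label{prop:moran}
Let $P$ be a finite, non-empty set of attainable pairs. Let $\alpha$ and $\beta$ be the smallest and the largest first coordinate in $P$, and $s_-$ and $s_+$ the smallest and the largest second coordinate. Then, in both metrics,
\[
  \dimH\cF(\alpha,\beta)\ge s_-\qquad\text{and}\qquad\dimP\cF(\alpha,\beta)\ge s_+ .
\]
Moreover, every attainable pair $(\alpha,s)$ satisfies
\begin{equation}\label{eq:liminf}
  \liminf_{n\to\infty}\frac1n\log_q\card W^i_n(\alpha,\eta)\,\ge\,s\qquad\text{for all }\eta>0 .
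\end{equation}
\end{prop}

\begin{proof}
Let $(\alpha_j,s_j)_{j\in\NN}$ run periodically through $P$, and put $\eta_j=1/(j+2)$. Choose a non-decreasing sequence $(K_j)$ with $\one_{X_i}\in\cC^i_{K_1}$ and integers $n_j$ such that $(\alpha_j,s_j)$ has $(\eta_j,K_j,n_j)$-blocks. For use in Section~\ref{sec:birk}, we also arrange that $q^{n_j/3}\ge2K_j$. Then, choose integers $r_j$ with
\begin{equation}\label{eq:stages}
  r_jn_j\,\ge\,j\Bigl(n_{j+1}+\sum_{l<j}r_ln_l\Bigr).
\end{equation}
Start from the empty word. In stage $j$, append $r_j$ successive $(\eta_j,K_j,n_j)$-blocks of the pair $(\alpha_j,s_j)$. Each of them is to be a block for the density $L_w\one_{X_i}$, where $w$ is the word built so far. This is possible because the cones are nested. Let $G\subseteq\YY$ be the compact set of all resulting sequences, and let $\rho$ be the probability measure on $G$ that divides mass equally among the available blocks at each step.

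Let $N_1<N_2<\cdots$ be the positions at which blocks end. By \eqref{eq:stages}, $N_{k+1}/N_k\to1$. Assign the pair $(\alpha_j,s_j)$ to every position in stage $j$, and let $(\bar\alpha_k,\bar s_k)$ be the average over the first $N_k$ positions. For $x\in G$ and $w=x^{[N_k]}$, we have
\[
  \|L_w\one_{X_i}\|_1=m_i(w)\le m(w)\le\|L_w\| .
\]
Multiplying the estimates in \eqref{eq:block} thus gives, uniformly in $x\in G$,
\begin{equation}\label{eq:masses}
  m_i(w)=q^{-N_k(\bar\alpha_k+o(1))},\qquad m(w)=q^{-N_k(\bar\alpha_k+o(1))},\qquad\rho(\cyl{w})\le q^{-N_k(\bar s_k-o(1))}.
\end{equation}
At the end of stage $j$, the average differs from $(\alpha_j,s_j)$ by $O(1/j)$. So, $\bar\alpha_k$ has lower limit $\alpha$ and upper limit $\beta$, while $\bar s_k$ has lower limit $s_-$ and upper limit $s_+$. As masses decrease along prefixes, it follows that $G\subseteq\cF(\alpha,\beta)$ in the shift metric.

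The block between $N_k$ and $N_{k+1}$ contains $z$. In the Euclidean metric, this implies
\[
  B\bigl(\pi x,q^{-N_{k+1}-1}\bigr)\,\subseteq\,\cyl{x^{[N_k]}}\,\subseteq\,B\bigl(\pi x,\sqrt d\,q^{-N_k}\bigr),
\]
where balls are closed. Hence, $\pi(G)\subseteq\cF(\alpha,\beta)$ in this metric.

A ball of radius $q^{-n}$ meets at most $4^d$ closed cubes of level $n$. By \eqref{eq:masses}, both $\rho$ and $\rho\circ\pi^{-1}$ therefore have lower local dimension at least $s_-$ and upper local dimension at least $s_+$ everywhere. By the mass distribution principle \cite[Prop.~2.3]{Fal}, both $G$ and $\pi(G)$ have Hausdorff dimension at least $s_-$ and packing dimension at least $s_+$.

If $P=\{(\alpha,s)\}$, then \eqref{eq:masses} shows that, for large $n$, all prefixes $x^{[n]}$ with $x\in G$ lie in $W^i_n(\alpha,\eta)$, and that there are at least $q^{n(s-o(1))}$ of them. This proves \eqref{eq:liminf}.
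\end{proof}

\section{Proof of the dimension formulas in Theorem~\ref{thm:main}}\label{sec:proof}

The upper bounds are standard and hold for every probability measure. If $\Lambda\subset\RR$ is a compact interval, covering it by finitely many short intervals gives
\begin{equation}\label{eq:varadhan}
  \limsup_{n\to\infty}\frac1n\log_q\sum_{w\in\Sigma^n:\ I(w)/n\in\Lambda}m(w)^t\,\le\,\max_{\alpha\in\Lambda}\bigl(D(\alpha)-t\alpha\bigr)\qquad\text{for all }t\in\RR .
\end{equation}

\begin{lemma}\label{lem:upper}
In both metrics, $\dimH\cF(\alpha,\beta)\le\min\{D(\alpha),D(\beta)\}$ and $\dimP\cF(\alpha,\beta)\le\max_{[\alpha,\beta]}D$.
\end{lemma}

\begin{proof}
Let $x\in\cF(\alpha,\beta)$. In the shift metric, put $w_n=x^{[n]}$. In the Euclidean metric, let $\cyl{w_n}$ be a cube of largest mass among the cubes of level $n$ that meet $B(x,q^{-n})$, so that
\[
  4^{-d}\mu\bigl(B(x,q^{-n})\bigr)\,\le\,m(w_n)\,\le\,\mu\bigl(B(x,(1+\sqrt d\,)q^{-n})\bigr).
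\]
In both cases, $x$ lies within distance $q^{-n}$ of $\cyl{w_n}$, and $I(w_n)/n$ has lower limit $\alpha$ and upper limit $\beta$.

Fix $\eta>0$. We have $w_n\in W_n(\alpha,\eta)$ infinitely often. For every $N$, the set $\cF(\alpha,\beta)$ is thus covered by the $q^{-n}$-neighbourhoods of the sets $\cyl{w}$ with $w\in W_n(\alpha,\eta)$ and $n\ge N$. Letting $N\to\infty$ and then $\eta\to0$ gives $\dimH\cF(\alpha,\beta)\le D(\alpha)$. In particular, the set is empty if $D(\alpha)=-\infty$. The same argument applies to $\beta$.

Further, $I(w_n)/n\in\Lambda=[\alpha-\eta,\beta+\eta]$ for all large $n$. By \eqref{eq:varadhan} with $t=0$, the set $\cF(\alpha,\beta)$ is a countable union of sets of upper box dimension at most $\max_\Lambda D$. Let $\eta\to0$ and use upper semi-continuity.
\end{proof}

\begin{prop}\label{prop:nonerg}
Let $\mu$ be of smooth type and satisfy \eqref{eq:interior}. Then, $\mu$ has finitely many ergodic components, the corresponding functions $D_1,\dots,D_\kappa$ are concave, and
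\[
  \dimH\cF(\alpha)=\dimP\cF(\alpha)=D(\alpha)=\max_iD_i(\alpha)\qquad\text{for all }\alpha\in\RR .
\]
\end{prop}

\begin{proof}
The first claim is part of Lemma~\ref{lem:erg}. By Lemma~\ref{lem:attain} and \eqref{eq:liminf}, each $D_i$ is midpoint concave. Being upper semi-continuous, it is concave. The formula follows from Lemma~\ref{lem:upper} and Proposition~\ref{prop:moran}, applied to $P=\{(\alpha,D_i(\alpha))\}$.
\end{proof}

\begin{remark}\label{rem:nonerg}
The maximum need not be concave. Let $\lambda$ be Lebesgue measure on $\TT$. The measure $\mu=\frac12(\lambda+\nu)$ is of smooth type, with $h=(1,\mathrm{d}\lambda/\mathrm{d}\mu)$. Its spectrum agrees with that of $\nu$ for $\alpha<1$, and equals $1$ at $\alpha=1$. By \cite[Thm.~1.1]{BGKS}, the spectrum of $\nu$ is continuous at $1$, with a value in $(0,1)$. So, the spectrum of $\mu$ jumps upwards, and \eqref{eq:main} fails. \exend
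\end{remark}

From now on, $\mu$ is ergodic. For negative $t$, we have to account for words of super-exponentially small mass, which $D$ does not count.

\begin{lemma}\label{lem:unbounded}
If $I(w)/|w|$ is unbounded on the non-empty words of positive mass, then $D(\alpha)\ge0$ for arbitrarily large $\alpha$.
\end{lemma}

\begin{proof}
Given $\delta\in(0,1]$, take $K\ge1$ and $C$ from Proposition~\ref{prop:glue}. Choose $v$ with $m(v)>0$ such that $|v|+C+1\le\delta I(v)$ and $\log_qC\le I(v)/2$. Put $\ell=\lceil C+\delta I(v)\rceil$ and $n=|v|+\ell\le2\delta I(v)$. Applying the proposition $k$ times, starting from $\phi=1$, gives a word $w_k$ of length $kn$ with
\[
  \bigl(\tfrac12Q^{-\ell}m(v)\bigr)^k\,\le\,m(w_k)\,\le\,\bigl(C\,m(v)\bigr)^k .
\]
The sequence $I(w_k)/(kn)$ is thus bounded, and its terms are at least $1/(4\delta)$. Any of its limit points $\alpha$ satisfies $D(\alpha)\ge0$.
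\end{proof}

\begin{proof}[Proof of the dimension formulas in Theorem~\textnormal{\ref{thm:main}}]
We first prove the formulas with $D$ in place of $f$. If $D(\alpha)$ or $D(\beta)$ is $-\infty$, then $\cF(\alpha,\beta)$ is empty by Lemma~\ref{lem:upper}. Otherwise, let $\gamma$ maximise $D$ on $[\alpha,\beta]$, and combine that lemma with Proposition~\ref{prop:moran} for
\[
  P=\bigl\{(\alpha,D(\alpha)),\ (\gamma,D(\gamma)),\ (\beta,D(\beta))\bigr\}.
\]

It remains to show that $p$ exists and that $D=f$. Put $\tilde p(t)=\sup_\alpha(D(\alpha)-t\alpha)$. A heaviest word of length $n$ has $I(w)\le dn$, so $D\ge0$ somewhere on $[0,d]$, and $\tilde p>-\infty$. By Lemma~\ref{lem:attain} and \eqref{eq:liminf},
\[
  \liminf_{n\to\infty}\frac1n\log_qZ_n(t)\,\ge\,\tilde p(t)\qquad\text{for all }t\in\RR .
\]
For any $b>0$, the words with $I(w)\le bn$ contribute at most $q^{n(\tilde p(t)+o(1))}$ to $Z_n(t)$, by \eqref{eq:varadhan}. If $t>0$, the other words contribute at most $q^{n(d-tb)}$, which is negligible for large $b$. If $t<0$, either no other words of positive mass exist for large $b$, or $\tilde p(t)=\infty$ by Lemma~\ref{lem:unbounded}. Hence, $p(t)$ exists and equals $\tilde p(t)$ for all $t\ne0$.

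The limit $p(0)$ exists because $Z_n(0)$ is submultiplicative. We have $p(0)\ge\tilde p(0)\ge\tilde p(t)$ for all $t>0$. Letting $t\to0$, we see that the value at $0$ affects the Legendre transform of neither $p$ nor $\tilde p$. So, $f(\alpha)=\inf_t(\tilde p(t)+t\alpha)$. As $D$ is concave and upper semi-continuous, this equals $D(\alpha)$ by Legendre duality.
\end{proof}

\section{Regularity of the pressure function}\label{sec:pressure}

We now prove the last part of Theorem~\ref{thm:main}. Let $t$ vary in a compact subinterval of $(0,\infty)$; all constants below are uniform on it. Define a probability measure on $\Sigma^n$ by $\PP_n(w)=m(w)^t/Z_n(t)$, and call $w$ \emph{$K$-good} if $L_w1\in\cC_K$.

Suppose that $w$ is $K$-good and $m(v)>0$, and let $J=J(K)$. Take $u$ from Corollary~\ref{coro:bridge} for $\phi=L_w1$, and let $w*v=wuvu'$ be a heaviest extension of $wuv$ with $|u|+|u'|=J$. Then,
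\begin{equation}\label{eq:star}
  \tfrac12Q^{-J}m(w)\,m(v)\,\le\,m(w*v)\,\le\,K\,m(w)\,m(v),
\end{equation}
where the upper bound comes from $m(wuv)\le\|L_w1\|\,m(uv)$. For given lengths of $w$ and $v$, the map $(w,v)\mapsto w*v$ is at most $J$-to-one.

\begin{lemma}\label{lem:growth}
One has $Z_n(t)\asymp q^{np(t)}$, and the words that are not $K$-good have $\PP_n$-probability $O(K^{-t})$. For each $K$, there is a constant $c_K>0$ such that
\begin{equation}\label{eq:product}
  \PP_{n+k+J}(U*V)\,\ge\,c_K\,\PP_n(U)\,\PP_k(V)
\end{equation}
whenever $U\subseteq\Sigma^n$ consists of $K$-good words and $V\subseteq\Sigma^k$ of words of positive mass.
\end{lemma}

\begin{proof}
Since $m(w)/Q\le\max_am(wa)\le m(w)$, we have $Q^{-t}Z_n\le Z_{n+1}\le QZ_n$. For $Y_n=\sum_{w\in\Sigma^n}\|L_w1\|^t$, inequality \eqref{eq:LY} gives $Y_{n+1}\le Q(2\eps)^tY_n+(2C_\eps)^tZ_{n+1}$, and thus
\[
  \frac{Y_{n+1}}{Z_{n+1}}\,\le\,Q^{1+t}(2\eps)^t\,\frac{Y_n}{Z_n}+(2C_\eps)^t .
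\]
Taking $\eps$ small, we obtain $Y_n=O(Z_n)$. Markov's inequality now gives the claim on good words. Also, $m(wv)\le\|L_w1\|\,m(v)$ implies $Z_{n+k}\le Y_nZ_k=O(Z_nZ_k)$.

By \eqref{eq:star}, the sum of $m^t$ over $U*V$ is at least $c\,\PP_n(U)\PP_k(V)Z_nZ_k$, where $c>0$ depends on $K$. Since $Z_{n+k+J}\le Q^JZ_{n+k}=O(Z_nZ_k)$, this proves \eqref{eq:product}. Fixing a large $K$ and taking $U$ and $V$ maximal, it also shows $Z_nZ_k=O(Z_{n+k})$. So, $\log Z_n$ is additive up to a bounded error, and Fekete's lemma, applied in both directions, gives $Z_n\asymp q^{np(t)}$.
\end{proof}

\begin{prop}
The function $p$ is continuously differentiable on $(0,\infty)$.
\end{prop}

\begin{proof}
As $p$ is finite and convex on $(0,\infty)$, it suffices to exclude corners. Suppose that $\alpha_-:=-p'(t+)$ is smaller than $\alpha_+:=-p'(t-)$ for some $t>0$. Consider $\xi_n(w)=I(w)/n$ as a random variable under $\PP_n$. By Lemma~\ref{lem:growth}, for each $s\in\RR$ and all large $n$,
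\[
  \int q^{-s\xi_n}\dd\PP_n\,=\,\frac{Z_n(t+s/n)}{Z_n(t)}\,\asymp\,q^{n(p(t+s/n)-p(t))},
\]
with constants that do not depend on $s$. The last exponent tends to $-s\alpha_-$ for $s>0$, and to $-s\alpha_+$ for $s<0$. Hence, the laws of the $\xi_n$ are tight, and each sequence $(q^{-s\xi_n})_n$ is uniformly integrable. There is thus a constant $c>0$ such that every weak limit point $\vartheta$ of these laws satisfies
\[
  c\le\int q^{-s(\xi-\alpha_-)}\dd\vartheta(\xi)\le\frac1c\quad\text{and}\quad
  c\le\int q^{s(\xi-\alpha_+)}\dd\vartheta(\xi)\le\frac1c\qquad\text{for all }s>0 .
\]
Letting $s\to\infty$, we see that $\vartheta$ is carried by $[\alpha_-,\alpha_+]$ and has atoms of mass at least $c$ at both endpoints. So, $\liminf_n\PP_n(|\xi_n-\alpha_\pm|<\eta)\ge c$ for every $\eta>0$.

Fix $K$ such that the $K$-good words always have probability at least $1-c/2$. For $\theta\in(0,1)$, put $n_1=\lfloor\theta n\rfloor$ and $n_2=n-n_1-J$. Let $U$ consist of the $K$-good words of length $n_1$ with $|\xi_{n_1}-\alpha_-|<\eta$, and $V$ of the words of length $n_2$ with $|\xi_{n_2}-\alpha_+|<\eta$. By \eqref{eq:star} and \eqref{eq:product},
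\[
  \liminf_{n\to\infty}\PP_n\bigl(|\xi_n-\theta\alpha_--(1-\theta)\alpha_+|<2\eta\bigr)\,\ge\,c_K\,c^2/2 .
\]
The right-hand side depends on neither $\theta$ nor $\eta$. For more than $2/(c_Kc^2)$ distinct values of $\theta$ and small $\eta$, these events are disjoint, which is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Birkhoff spectrum and variational principle}\label{sec:birk}

Let $g$ and $\mu$ be as in Theorem~\ref{thm:birk}, and construct $\cV$ with $r=1$. We view $g$, $\psi$ and $g_n=q^{\psi_n}$ as functions on $\XX$ via $\pi$. Each $\phi\in\cV$ has a unique continuous version on $\YY$. As $\omega_0=\omega_1=1$, it satisfies
\begin{equation}\label{eq:lip}
  |\phi(x)|\le\|\phi\|\quad\text{and}\quad|\phi(x)-\phi(y)|\le\|\phi\|\,\varrho(x,y)\qquad\text{for }x,y\in\YY .
\end{equation}
For $w\in\Sigma^n$, the continuous version of $L_w1$ is $y\mapsto g_n(wy)$.

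\begin{lemma}\label{lem:inclusion}
In the shift space, $\cB(\alpha)\subseteq\cF(\alpha)$ for all $\alpha\in\RR$.
\end{lemma}

\begin{proof}
Let $x\in\cB(\alpha)$, fix $\delta>0$, and put $k=\lceil\delta n\rceil$. The convergence of $\psi_n(x)/n$ implies $\min_{j<n}g(\sigma^jx)\ge q^{-o(n)}$. As $g$ is Lipschitz, we get $g(\sigma^jy)\le(1+q^{-k+o(n)})\,g(\sigma^jx)$ for all $y\in\cyl{x^{[n+k]}}$ and $j<n$. For large $n$, this gives $g_n\le2g_n(x)$ on this cylinder, and therefore $m(x^{[n+k]})\le2g_n(x)$. So, the lower local dimension at $x$ is at least $\alpha/(1+\delta)$.

Conversely, \eqref{eq:lip} and \eqref{eq:gap} give
\[
  g_{n+k}(x)\,\le\,\|L_{x^{[n+k]}}\|\,\le\,K_\eps\bigl(m(x^{[n]})+\eps^k\bigr).
\]
If $\eps^\delta<q^{-(1+\delta)\alpha}$, the term $\eps^k$ is negligible compared with the left-hand side. Hence, the upper local dimension at $x$ is at most $(1+\delta)\alpha$. Now, let $\delta\to0$.
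\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $\eta\le\frac13$ and $q^{n/3}\ge2K$. Suppose that $x\in\YY$, that $\phi=L_{x^{[N]}}1$ lies in $\cC_K$, and that $w=x_{N+1}\cdots x_{N+n}$ satisfies \eqref{eq:block}. Then,
\[
  \tfrac12\,q^{-2\eta n}\,m(x^{[N]})\,\le\,g_N(x)\,\le\,K\,m(x^{[N]}).
\]
\end{lemma}

\begin{proof}
We have $g_N(x)=\phi(\sigma^Nx)$ and $\|\phi\|_1=m(x^{[N]})$, which gives the upper bound. By \eqref{eq:block} and $m(w)\le\|L_w\|$, the mean of $\phi$ over $\cyl{w}$ is
\[
  \|L_w\phi\|_1/m(w)\,\ge\,q^{-2\eta n}\|\phi\|_1 .
\]
By \eqref{eq:lip}, the oscillation of $\phi$ on $\cyl{w}\cap\YY$ is at most $Kq^{-n}\|\phi\|_1\le\frac12q^{-2\eta n}\|\phi\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:birk}}]
The level set in $\TT^d$ is the image of the one in $\YY$ under the Lipschitz map $\pi$. So, Lemma~\ref{lem:inclusion} and Theorem~\ref{thm:main} give $\dimP\cB(\alpha)\le f(\alpha)$ in both metrics.

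If $f(\alpha)\ge0$, consider the set $G$ from the proof of Proposition~\ref{prop:moran} for $P=\{(\alpha,f(\alpha))\}$. For $x\in G$, Lemma~\ref{lem:pointwise} yields
\[
  \psi_{N_k}(x)=-I(x^{[N_k]})+O(N_{k+1}-N_k)=-\alpha N_k+o(N_k).
\]
Since $\psi\le0$ and $N_{k+1}/N_k\to1$, we get $x\in\cB(\alpha)$. Both $G$ and $\pi(G)$ have Hausdorff dimension at least $f(\alpha)$, which proves the first claim.

For the variational principle, we may work on $\YY$. Indeed, every invariant measure on $\pi(\YY)$ lifts to $\YY$, and the finite-to-one factor map $\pi$ preserves entropy. Let $\rho$ be ergodic with $\alpha=-\int\psi\dd\rho<\infty$. Then, $\rho(\cB(\alpha))=1$, and the Shannon--McMillan--Breiman theorem gives
\[
  H(\rho)\,\le\,\dimH\cB(\alpha)\,=\,f(\alpha)\,\le\,p(t)+t\alpha .
\]
By ergodic decomposition, the supremum in the theorem is at most $p(t)$.

Conversely, fix $\alpha$ with $f(\alpha)\ge0$, and let $\eta\le\frac13$. Starting from $\phi=1$, concatenate $(\eta,K,n)$-blocks of the pair $(\alpha,f(\alpha))$ indefinitely, with fixed $K\ge1$ and $n$ such that $q^{n/3}\ge2K$. For every resulting sequence $x$ and all $k\ge0$, Lemma~\ref{lem:pointwise} and \eqref{eq:block} give
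\[
  g_n(\sigma^{kn}x)\,=\,\frac{g_{(k+1)n}(x)}{g_{kn}(x)}\,\ge\,\frac{q^{-n(\alpha+3\eta)}}{2K}\,=:\,c .
\]
As $g\le1$, the point $x$ lies in the subshift $\YY_c=\{y\in\YY: g(\sigma^jy)\ge c\text{ for all }j\ge0\}$, on which $\psi$ is continuous. Our sequences have at least $q^{kn(f(\alpha)-\eta)}$ distinct prefixes of length $kn$, and satisfy $|\psi_{kn}(x)+\alpha kn|\le\eta kn+O(1)$. The topological pressure of $t\psi$ on $\YY_c$, taken to base $q$, is therefore at least $f(\alpha)-t\alpha-(1+|t|)\eta$.

By the classical variational principle \cite[Thm.~9.10]{Wal}, this is a lower bound for the supremum over the invariant measures on $\YY_c$. It remains to let $\eta\to0$ and to recall from Section~\ref{sec:proof} that $p(t)=\sup_\alpha(f(\alpha)-t\alpha)$ for $t\ne0$.
\end{proof}

\begin{remark}
The plateau of the spectrum found in \cite{BGKS} is also a general feature. Suppose that $\mu$ has full support and that $\alpha_0=-\int\psi(x)\dd x$ is finite. By the ergodic theorem for Lebesgue measure, $f(\alpha_0)=d$. If $g$ vanishes at a periodic point $\pi(www\cdots)$, then $0<m(w^k)\le Cq^{-k}m(w^{k-1})$ for some $C$ and all $k$. By Lemma~\ref{lem:unbounded}, the concave function $f$ is then non-negative on a half-line, hence non-decreasing. So, $f=d$ on $[\alpha_0,\infty)$. \exend
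\end{remark}

\section{Failure for finite smoothness}\label{sec:sharp}

In the following example, an orbit that comes close to the zero of $g$ loses a great deal of mass at once, and is then forced to follow a prescribed word for a long time. At the zero itself, this compensation never takes place.

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:sharp}}]
Let $\XX'\subset\{0,1\}^\NN$ consist of the sequences that avoid $111$. Since $\pi(\XX')\subseteq[0,\frac67]$, distinct cylinders of $\XX'$ of length $n$ have images at distance at least $2^{-n}/7$ in $\TT$. So, $\pi$ is bi-Lipschitz on $\XX'$. We identify $\XX'$ with its image and need not distinguish the two metrics.

Choose a smooth function $\gamma_0\colon[0,1]\to[0,\frac12]$ that equals $\frac12$ on $[0,\frac37]$ and near $1$, and vanishes on $[\frac12,\frac67]$. Choose a smooth function $\chi\colon\RR\to[0,1]$ that equals $1$ on $[0,\frac67]$ and has support in $(-\frac17,1)$. For $n\in\NN$, put $u_n=1\,0^n\,1\,0^n$ and $b_n=2^{-(k+1)|u_n|}$, and define
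\[
  \gamma\,=\,\gamma_0+\sum_{n\ge1}b_n\,\chi\circ S_{u_n}^{-1}.
\]
The $n$th summand is supported in $(\frac12,\frac67)$ and has $C^k$-norm $O(2^{-|u_n|})$. Hence, $\gamma\in C^k([0,1])$ and $0\le\gamma\le\frac12$. Setting $g\circ S_1=\gamma$ and $g\circ S_0=1-\gamma$ defines a $g$-function. It equals $\frac12$ near $0$ and near $\frac12$, and thus belongs to $C^k(\TT)$. On $\XX'$, we have
\[
  g=\tfrac12\ \text{ on }\cyl{00}\cup\cyl{10},\qquad g\ge\tfrac12\ \text{ on }\cyl{01},\qquad g=b_n\ \text{ on }\cyl{1u_n},
\]
and $g=0$ on the rest of $\cyl{11}$.

If $y\in\XX'$ and $g(ay)>0$, then $ay\in\XX'$. By the usual fixed point argument, the $g$-measures carried by $\XX'$ form a non-empty compact convex set. Let $\mu$ be an extreme point of it. This measure is ergodic, because the normalised restriction of a $g$-measure to an invariant set is again a $g$-measure. Note that $m(0)=\int(1-\gamma)\dd\mu\ge\frac12$.

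Let $\zeta=11000\cdots$. As $\{g=0\}$ is a null set, the support $\YY$ of $\mu$ satisfies
\begin{equation}\label{eq:support}
  \YY\cap\cyl{11}\,\subseteq\,\{\zeta\}\cup\bigcup_{n\ge1}\cyl{1u_n}.
\end{equation}
The values of $g$ listed above give $m(u_n)\asymp2^{-|u_n|}$, and therefore
\[
  m(110^j)\,=\sum_{n\ge j}b_n\,m(u_n)\,\asymp\,2^{-(k+2)(2j+2)}\qquad\text{for }j\ge1 .
\]
So, $\zeta\in\cF(2k+4)$. The point $\zeta$ is not periodic, and it is the only zero of $g$ in $\YY$. If $w\zeta\in\YY$, the function $g_{|w|}$ is thus bounded away from $0$ near $w\zeta$, and this point has local dimension $2k+4$ as well.

Now, let $x\in\YY$ be any point whose orbit avoids $\zeta$. By \eqref{eq:support}, each occurrence of $11$ in $x$ begins a word $1u_n$, and these words do not overlap. So, infinitely many prefixes $w$ of $x$ end in $0$ and cut none of them. For such a prefix of length $N$, we have $g_{N-1}\ge2^{-(N-1)}2^{-(k+1)N}$ on $\cyl{w}\cap\XX'$. Together with $m(0)\ge\frac12$, this gives $m(w)\ge2^{-(k+2)N}$. The lower local dimension at $x$ is thus at most $k+2$, and $\cF(\alpha)$ is empty for $k+2<\alpha<2k+4$.

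Finally, by the entropy formula for $g$-measures \cite{Led},
\[
  \alpha_1:=H(\mu)=-\int\log_2g\dd\mu\,\ge\,m(00)+m(10)\,=\,m(0)\,>\,0 .
\]
We have $\alpha_1\le1$, and $\dimH\cF(\alpha_1)\ge\alpha_1$ by the Shannon--McMillan--Breiman theorem. For any measure, Lemma~\ref{lem:upper} and the definitions give $\dimH\cF(\alpha)\le D(\alpha)\le f(\alpha)$. The concave function $f$ therefore satisfies $f(\alpha_1)>0$ and $f(2k+4)\ge0$, and is positive in between.
\end{proof}

\end{document}
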